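\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\p{{\mathbb P}}
\def\oo{{\cal O}}

\begin{document}
\title{Morphisms onto Fano manifolds of index one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $f:X\rightarrow Y$ be a non-constant morphism between complex Fano
manifolds of the same dimension $n$ and of Picard number one. Peternell asked
whether the indices always satisfy $i_X\leq i_Y$. This is known when $X$ is
homogeneous (\cite{L}, \cite{PaS}, \cite{HM1}). For threefolds, the work of
Schuhmann, Iliev and Amerik (\cite{S}, \cite{IS}, \cite{A1}, \cite{A2}) gives a
much sharper picture. If $Y$ is neither $\p^3$ nor the quadric, then $f$ should be
an isomorphism or a double covering branched along an anticanonical divisor.
Amerik proved this for $i_X=1$ and $i_Y=2$, when both Picard groups have very
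ample generators (\cite{A2}, Theorem 4.1), and predicted it for all such
threefolds in \cite{A3}. These arguments use Iskovskih's list, which has no
counterpart for $n\geq 4$.

The threefolds in question share one property which makes sense in any dimension.
They carry a {\it rational curve with trivial normal bundle}, that is, a morphism
$\gamma:\p^1\rightarrow Y$ with $\gamma^*T_Y=\oo(2)\oplus\oo^{n-1}$. Equivalently,
$Y$ is covered by lines and has index two, or it is covered by conics and has index
one. This is the expected behaviour for these two indices; it holds, for instance,
for complete intersections. Hwang and Mok (\cite{HM2}) bounded the degree of
morphisms onto such manifolds and showed that their surjective endomorphisms are
invertible. The closest earlier result is due to Hwang (\cite{H}, Theorem 1.8):
$f$ is an isomorphism if $X$ is embedded by the generator of its Picard group,
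has index two and is covered by lines, and the curves on $Y$ are smooth. I know of
no classification for $i_X=1$ in dimension at least four.

We shall show that the three-dimensional picture persists in every dimension.

\

{\bf Theorem} {\it Let $X$ and $Y$ be Fano manifolds of dimension $n\geq 3$ and
Picard number one, and suppose that $Y$ carries a rational curve with trivial
normal bundle. Let $f:X\rightarrow Y$ be a non-constant morphism. Then the inverse
image of a general such curve is irreducible, and $i_X\leq i_Y$. Moreover:

(a) if $i_X=i_Y$, then $f$ is an isomorphism;

(b) if $i_X<i_Y$ and $h^0(X,-K_X)\geq 4$, then $i_X=1$, $i_Y=2$, and $f$ is a
double covering branched along an anticanonical divisor.}

\

Thus Peternell's question has a positive answer for these targets, with no
assumption on the linear systems of $X$ or $Y$. The condition in (b) holds for all
threefolds, and whenever $|-K_X|$ has no base points. I have not been able to
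remove it.

The main point is the irreducibility. Amerik noticed that it would settle her
problem at once, and that it fails for a Fano threefold $X$ of Picard number two
(\cite{A2}, Remark 1.3). She worked with special lines instead. We prove it in
Section 2, by comparing inertia groups along degenerate members of the family.
Section 4 contains two results for arbitrary index: a version of (a), and a sharp
form of Peternell's inequality for Galois coverings.

\

{\bf 1. Preliminaries: \'etale families}

\

Throughout the paper, $f:X\rightarrow Y$ is a non-constant morphism between Fano
manifolds of dimension $n\geq 3$ and Picard number one. It is finite and flat; let
$d$ be its degree. We write $L$ and $H$ for the ample generators of $Pic(X)$ and
$Pic(Y)$, and define $m$ by $f^*H=mL$. The ramification divisor $R$ belongs to
$|(mi_Y-i_X)L|$. Intersection numbers on a variety mapping to $X$ or $Y$ are taken
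after pulling back.

Fano manifolds are simply connected. By the purity of the branch locus, $f$ is
therefore an isomorphism if $R=0$. For the same reason, the group of a normal
Galois covering of $X$ or of $Y$ is generated by the inertia groups of prime
divisors.

For the theory of rational curves we refer to \cite{K}, Chapter II. A non-constant
map $\gamma:\p^1\rightarrow Y$ is {\it free} if $\gamma^*T_Y$ is nef. The general
member of a component of the space of free maps passes through a general point,
and avoids any given subset of codimension two.

By an {\it \'etale family} on $Y$ we mean a smooth projective morphism
$\pi:U\rightarrow T$ together with an \'etale morphism $\rho:U\rightarrow Y$. Here
$T$ is smooth and irreducible, and the fibres $\Lambda$ of $\pi$ are connected, of
dimension $w\geq 1$. We allow ourselves to shrink $T$. The deformations of a
rational curve with trivial normal bundle form an \'etale family with $w=1$
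(\cite{K}, II.2.15 and II.3.5.4).

Put $U'=U\times_YX$. The projection $\rho':U'\rightarrow X$ is \'etale, so $U'$ is
smooth. After shrinking $T$, the morphism $U'\rightarrow T$ is smooth too. Its
Stein factorization is
$$U'\stackrel{\pi'}{\longrightarrow}T'\longrightarrow T,$$
with $T'\rightarrow T$ finite and \'etale. The fibres $\Lambda'$ of $\pi'$ are the
connected components of the varieties $\Lambda\times_YX$. Since
$K_{U'}=\rho'^*K_X$, adjunction gives the following well-known fact (compare
\cite{S}, \cite{HM2}).

\

{\bf Lemma 1.1} {\it One has $-K_{\Lambda'}=i_XL|_{\Lambda'}$. In particular, if
$w=1$, then $\Lambda'\cong\p^1$ and $i_X(L\cdot\Lambda')=2$.}

\

The next lemma shows how irreducibility will be used.

\

{\bf Lemma 1.2} {\it Let $\gamma$ be a general member of a component of the space
of free maps to $Y$. Suppose that $C'=\p^1\times_YX$ is irreducible and that
$L\cdot C'<d$. Then the restriction $H^0(X,L)\rightarrow H^0(C',L)$ is injective.}

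\

{\it Proof:} For $y\in Y$ general, let $N_y\subset H^0(X,L)$ be the space of
sections vanishing on $f^{-1}(y)$. Then $y\mapsto N_y$ is a rational map from $Y$
to a Grassmannian, and $\gamma$ avoids its indeterminacy locus. Let $y=\gamma(u)$
with $u$ general. A section in $N_y$ has at least $d$ zeros on $C'$, so it vanishes
on $C'$. Hence $N_y$ is the kernel of the restriction map, and does not depend on
$u$.

The pull-back of the Pl\"ucker bundle thus has degree zero on $\gamma$. As
$Pic(Y)=\Z$, it is trivial, and our rational map is constant. So a section in $N_y$
vanishes on the general fibre of $f$, and is zero.

\

{\bf 2. A monodromy argument}

\

This section is devoted to the following statement.

\

{\bf Proposition 2.1} {\it Let $(\pi,\rho)$ be an \'etale family on $Y$. Suppose
that either

(i) $L^w\cdot\Lambda'=1$ for all fibres $\Lambda'$ of $\pi'$, or

(ii) $w=1$ and $i_X=1$.

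\noindent Then $\Lambda\times_YX$ is connected for a general fibre $\Lambda$ of
$\pi$.}

\

Here is the idea. A point $x\in X$ and a member $\Lambda$ through $f(x)$ determine
a part of the fibre of $f$, namely the points lying on the same $\Lambda'$ as $x$.
We show that this part comes back to itself when $x$ turns around a divisor,
even if $\Lambda$ does not. Divisors along which such a family degenerates also
play the main role in \cite{HM2} and \cite{H}.

Let $Z$ be the normalization of $Y$ in a finite Galois extension of $\C(Y)$
containing $\C(X)$ and $\C(U)$, and let $G$ be the Galois group. Let $F$ be the set
of $Y$-morphisms $x:Z\rightarrow X$. It has $d$ elements, and $G$ acts on it
transitively by composition, $x\mapsto xg$. The stabilizer $G_x$ is the Galois
group of the covering $x$.

A rational map $a:Z\dashrightarrow U$ over $Y$ and an element $x\in F$ give a
rational map $(a,x):Z\dashrightarrow U'$, which dominates a component of $U'$. Put
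$$\beta(a,x)=\{x'\in F\ |\ \pi'\circ(a,x')=\pi'\circ(a,x)\}.$$
For fixed $a$, these sets form a partition of $F$, and $\beta(ag,xg)=\beta(a,x)g$.
If $z\in Z$ is general, the points $(a,x')(z)$, $x'\in F$, are the $d$ points of
$U'$ above $a(z)$. The set $\beta(a,x)$ selects those on one fibre of $\pi'$. So we
have to prove that $\beta(a,x)=F$.

Fix $a$ and $x$. Write $\beta=\beta(a,x)$, and let $G_\beta\subset G$ be the
stabilizer of this set. Let $U'_1$ be the component of $U'$ dominated by $(a,x)$,
let $T'_1=\pi'(U'_1)$, and put $t=\pi'\circ(a,x):Z\dashrightarrow T'_1$.

For a prime divisor $E\subset Z$, let $I_E\subset G$ be its inertia group, that is,
the group of elements fixing $E$ pointwise. It is cyclic. The order of
$I_E\cap G_{x'}$ is the ramification index of $x'$ along $E$. We call $E$
{\it interior} if $(a,x):Z\dashrightarrow U'$ is defined at the generic point of
$E$.

\

{\bf Lemma 2.2} {\it If $E$ is interior, then $I_E\subset G_\beta$.}

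\

{\it Proof:} Let $\sigma\in I_E$. The maps $a$ and $a\sigma$ are two liftings of
$Z\rightarrow Y$ through the \'etale morphism $\rho$. They agree along $E$, so
$a\sigma=a$. In the same way, $t$ and $t\sigma$ are two liftings of $\pi a$ through
$T'\rightarrow T$ which agree along $E$, so $t\sigma=t$. As
$t\sigma=\pi'\circ(a,x\sigma)$, this means that $x\sigma\in\beta$. Therefore
$\beta\sigma=\beta(a\sigma,x\sigma)=\beta(a,x\sigma)=\beta$.

\

{\bf Lemma 2.3} {\it If $E$ is not interior, then $I_E\cap G_{x'}=I_E\cap G_x$ for
every $x'\in\beta$.}

\

{\it Proof:} Since $I_E$ is cyclic, it is enough to show that the two subgroups
have the same order.

1) The valuation $ord_E$ is non-trivial on the subfield $t^*\C(T'_1)$. Otherwise
$t$ would be defined at the generic point of $E$, and so would $(a,x)$, because
$\pi'$ is proper. The residue field of the restricted valuation has transcendence
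degree at least $(n-1)-w=\dim T'_1-1$. So this valuation is divisorial (\cite{KM},
Lemma 2.45). We can thus find a smooth variety $\bar T$ and a prime divisor
$\Delta\subset\bar T$, such that $\bar T\setminus\Delta$ is an open subset of
$T'_1$, and $t$ sends the generic point of $E$ to that of $\Delta$. We may shrink
$\bar T$ around the latter point.

The morphism $U'_1\rightarrow X\times T'_1$ is finite. Let $V$ be the normalization
of $X\times\bar T$ in $\C(U'_1)$, with its projections
$$p:V\rightarrow\bar T,\qquad q:V\rightarrow X.$$
Then $V$ is normal of dimension $n$, and coincides with $U'_1$ over
$\bar T\setminus\Delta$. The morphism $p$ is projective, and $q^*L$ is $p$-ample.
We may assume that $p$ is flat.

2) Let $x'\in\beta$. The map $(a,x')$ takes values in $U'_1$, and
$p\circ(a,x')=t$. Since $p$ is proper, $(a,x')$ is defined at the generic point of
$E$ as a map to $V$. Let $V_{x'}\subset p^{-1}(\Delta)$ be the closure of the image
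of $E$. It dominates the divisor $x'(E)$ of $X$, so it has dimension $n-1$. Thus
$V_{x'}$ is a component of $p^*\Delta$.

Denote by $\mu_{x'}$ its multiplicity in $p^*\Delta$, and by $\alpha_{x'}$ the
ramification index of $q$ along it. The number $N=ord_E(t^*\Delta)$ does not depend
on $x'$, and $(a,x')$ has ramification index $N/\mu_{x'}$ along $E$. As
$x'=q\circ(a,x')$, we get
$$|I_E\cap G_{x'}|=N\,\alpha_{x'}/\mu_{x'}.$$
So the Lemma holds if $V_{x'}=V_x$. In case (i) this is automatic, because the
fibres of $p$ have degree one with respect to $L$.

3) Suppose that $V_{x'}\neq V_x$. We are then in case (ii), and the fibres of $p$
are curves of degree two. Hence $p^*\Delta=V_x+V_{x'}$, and $\mu_x=\mu_{x'}=1$. The
fibre over a general point of $\Delta$ has two components $l\subset V_x$ and
$l'\subset V_{x'}$, each of degree one. This fibre is reduced, since $V$ is normal.
It is connected and of arithmetic genus zero, being a flat limit of smooth rational
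curves. So $l$ and $l'$ are smooth rational curves meeting transversally at one
point.

It follows that $V$ is Gorenstein near this fibre, and that $K_V\cdot l'=-1$. We
also have $q^*K_X\cdot l'=-L\cdot l'=-1$. As $q$ is \'etale outside
$p^{-1}(\Delta)$, the Cartier divisor
$$K_V-q^*K_X=(\alpha_x-1)V_x+(\alpha_{x'}-1)V_{x'}$$
has degree zero on $l'$. Subtracting $(\alpha_{x'}-1)p^*\Delta$, we find that
$(\alpha_x-\alpha_{x'})V_x$ is Cartier near the fibre and has degree zero on $l'$.
But $l'$ meets $V_x$ and is not contained in it. Therefore $\alpha_x=\alpha_{x'}$,
and the Lemma is proved.

\

{\it Proof of Proposition 2.1:} The group $G_x$ is generated by its subgroups
$I_E\cap G_x$. Each of them preserves $\beta$: by Lemma 2.2 if $E$ is interior, and
by Lemma 2.3 otherwise. So $G_x\subset G_\beta$.

Now let $E\subset Z$ be any prime divisor. The divisor $D=x(E)$ is ample, so it
meets the images of the fibres of $U'_1\rightarrow T'_1$. Since $\rho'$ is \'etale,
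there is a prime divisor $D'\subset U'_1$ dominating $D$. View $\C(U'_1)$ as a
subfield of $\C(Z)$ by means of $(a,x)$, and extend the valuation $ord_{D'}$ to
$\C(Z)$. We obtain an interior prime divisor $E'\subset Z$ with $x(E')=D$.

The group $G_x$ permutes the divisors above $D$ transitively, so $E'=g(E)$ for some
$g\in G_x$. By Lemma 2.2 and the inclusion $G_x\subset G_\beta$, we have
$$I_E=g^{-1}I_{E'}g\subset G_\beta.$$
The groups $I_E$ generate $G$. Hence $G_\beta=G$, and $\beta=F$, q.e.d.

\

{\bf Remark 2.4} In the example of Peternell and Sommese (\cite{PtS}) discussed in
\cite{A2}, $X$ is the universal family of lines on the threefold $V_5$. The general
fibre of this family misses the ramification divisor. So what fails there is the
ampleness of $D$ in the last step.

\

{\bf 3. Proof of the Theorem}

\

Let $C\cong\p^1$ be a general member of an \'etale family of rational curves on
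$Y$. By Lemma 1.1, $i_X\leq 2$, and the components of $C'=C\times_YX$ are smooth
rational curves of degree $2/i_X$. Proposition 2.1 applies, by (i) if $i_X=2$ and
by (ii) if $i_X=1$. So $C'$ is irreducible:
$$C'\cong\p^1,\qquad L\cdot C'=2/i_X.$$

The number $d/m$ is an integer, because $f_*L$ is an integral multiple of $H$ and
$m\,f_*L=dH$. On the other hand,
$$\frac{2}{i_X}=L\cdot C'=\frac dm\,(H\cdot C)=\frac dm\cdot\frac{2}{i_Y}.$$
Thus $i_Y/i_X=d/m$ is a positive integer, and $i_X\leq i_Y\leq 2$.

We shall need the inverse images of all rational curves, including those inside the
branch locus.

\

{\bf Lemma 3.1} {\it Let $\gamma:\p^1\rightarrow Y$ have anticanonical degree $k$.
Then $\Gamma=\p^1\times_YX$ is a Cohen-Macaulay curve with
$$L\cdot\Gamma=\frac{k}{i_X},\qquad \chi(\oo_\Gamma)=d-\frac{k(d-1)}{2}.$$
Moreover, if $i_Y=1$, then $d$ is odd.}

\

{\it Proof:} The curve $\Gamma$ is finite and flat over $\p^1$. We have
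$L\cdot\Gamma=(d/m)(k/i_Y)$ and $\chi(\oo_\Gamma)=d+\deg\gamma^*f_*\oo_X$. The last
degree is proportional to $k$. For $C$ it equals $-(d-1)$, since $C'\cong\p^1$.
This gives both formulae. If $i_Y=1$, every line bundle on $Y$ has even degree on
$C$, so $d-1$ is even.

\

{\it Proof of (a):} Here $i_X=i_Y$, so $d=m$.

Suppose first that $Y$ contains a rational curve of anticanonical degree one. The
corresponding curve $\Gamma$ is Cohen-Macaulay of degree one, so it is integral and
$\chi(\oo_\Gamma)\leq 1$. By Lemma 3.1, $(d+1)/2\leq 1$. Hence $d=1$.

Suppose now that there is no such curve. Then $C$ cannot degenerate into a
reducible or non-reduced cycle, so its deformations form a complete family
(\cite{K}, II.2.14), of dimension $n-1$. We can therefore find a $\p^1$-bundle
$S\rightarrow B$ over a smooth projective curve, and a morphism $S\rightarrow Y$
with two-dimensional image, such that the fibres have anticanonical degree two. Put
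$S'=S\times_YX$, and let $g:S'\rightarrow S$ be the projection.

We claim that every fibre $\Gamma$ of $S'\rightarrow B$ is integral. If $i_X=2$,
this is clear, as $L\cdot\Gamma=1$. If $i_X=1$, let $\Gamma_1$ be a reduced
component of $\Gamma$, of degree $d_1$ over the fibre of $S$. Then
$$2d_1=f^*H\cdot\Gamma_1=d\,(L\cdot\Gamma_1).$$
Since $d$ is odd, $L\cdot\Gamma_1$ is even. But $L\cdot\Gamma=2$, so
$\Gamma=\Gamma_1$, and the claim follows.

Since $\chi(\oo_\Gamma)=1$, all the fibres are smooth rational curves. Thus
$S'\rightarrow B$ is a $\p^1$-bundle too. Let $\Phi$ be the class of its fibre.
Numerically, $g^*K_{S/B}=dK_{S'/B}+c\Phi$ for some $c$. Both $K_{S/B}$ and
$K_{S'/B}$ have self-intersection zero, and this forces $c=0$. The relative
dualizing sheaf of the flat morphism $f$ commutes with base change, so
$$R|_{S'}\equiv K_{S'/B}-g^*K_{S/B}\equiv(1-d)K_{S'/B}.$$
In particular $R^2\cdot S'=0$. But $R$ is a multiple of $L$, and $L^2\cdot S'>0$.
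Therefore $R=0$, and $f$ is an isomorphism.

\

{\it Proof of (b):} Here $i_X=1$, $i_Y=2$ and $d=2m$. If $m\geq 2$, then
$L\cdot C'=2<d$, and Lemma 1.2 gives
$$h^0(X,-K_X)\leq h^0(\p^1,\oo(2))=3,$$
contrary to our assumption. So $m=1$, $d=2$ and $R\in|L|$. The branch divisor pulls
back to $2R$, so it belongs to $|2H|=|-K_Y|$. This finishes the proof of the
Theorem.

\

{\bf Remark 3.2} Every Fano threefold of Picard number one and index at most two
carries a rational curve with trivial normal bundle (\cite{IP}, Chapter 4). By
Riemann-Roch, a Fano threefold has $h^0(-K)=\frac12(-K)^3+3\geq 4$. So for $n=3$
the Theorem includes the weighted hypersurfaces and the double quadrics which were
left aside in \cite{A2}.

\

{\bf 4. Concluding remarks}

\

Case (i) of Proposition 2.1 allows members of any dimension. With a hypothesis on
$|L|$, this extends part (a) of the Theorem to all indices.

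\

{\bf Theorem 4.1} {\it Suppose that $|L|$ defines a generically finite rational
map, and that $Y$ carries a free rational curve of anticanonical degree at most
$i_X$. Then $f$ is an isomorphism, or $X\cong Y\cong\p^n$. This applies in
particular if $Y$ is covered by lines and $i_X=i_Y$.}

\

The first step below uses projective space to bound the positivity of $T_X$, as in
\cite{A1} and \cite{ARV}. The second is modelled on the classical proof that the
fibres of a Gauss map are linear (\cite{GH}).

\

{\it Proof:} Assume that $f$ is not an isomorphism. Let $w+1\leq i_X$ be the least
anticanonical degree of a free map to $Y$, and let $M$ be a component of the space
of free maps of this degree. Choose a dominant map
$\phi:X\dashrightarrow\p(V)=\p^n$ given by $n+1$ sections of $L$. The members of
$|L|$ are irreducible, so the base locus of $\phi$ has codimension at least two.

There is a dense open subset $M^0\subset M$ with the following properties. For
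$\gamma\in M^0$,
$$\gamma^*T_Y=\oo(2)\oplus\oo(1)^{w-1}\oplus\oo^{n-w}$$
(\cite{K}, IV.2.9). The curves $\p^1\times_YX$ form a smooth family over $M^0$ and
avoid the base locus. Both $f$ and $\phi$ are \'etale at the points of
$f^{-1}(\gamma(0))$.

1) Let $C'$ be a component of $\p^1\times_YX$, with its projection
$g:C'\rightarrow\p^1$. The smoothness of the fibre product means that
$$T_X|_{C'}/T_{C'}\cong g^*(\oo(1)^{w-1}\oplus\oo^{n-w}).$$
Let $P\subset T_X|_{C'}$ be the kernel of the surjection onto $\oo^{n-w}$. It has
rank $w$ and degree $i_X(L\cdot C')$.

Pull back the Euler sequence of $\p(V)$ by $d\phi:P\rightarrow\phi^*T_{\p(V)}$. We
get an extension $\hat P$ of $P$ by $\oo$, and an injection of sheaves
$\hat P\rightarrow V\otimes L|_{C'}$. So $\hat P\otimes L^{-1}$ is a subsheaf of a
trivial bundle, and its degree $(i_X-w-1)(L\cdot C')$ is non-negative. Hence
$i_X=w+1$, and $\hat P=W\otimes L$ for a subspace $W\subset V$ of dimension $w+1$.
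Also, $0<R\cdot C'=(w+1)(\deg g-L\cdot C')$, so that
$$\deg g>L\cdot C'.\eqno(*)$$

2) We claim that $W$ does not change when $\gamma$ moves in $M^0$ with
$y=\gamma(0)$ fixed. Let $\gamma_s$ be such a deformation, and let $C'_s$ and $W_s$
be the corresponding curves and subspaces. Choose a local coordinate $z$ on $C'_s$
and a local lifting $\xi(s,z)\in W_s$ of $\phi$.

The section $\partial_s\gamma_s$ of $\gamma_s^*T_Y$ vanishes at $0$, so it lies in
$\oo(2)\oplus\oo(1)^{w-1}$. Therefore the image of $\partial_s$ in $T_X$ lies in
$P$, that is, $\partial_s\xi\in W_s$. The derivative $A\in Hom(W_s,V/W_s)$ of $W_s$
sends $\xi$ to the class of $\partial_s\xi$. So $A$ kills $\xi(s,z)$ for all $z$,
and hence kills $\partial_z\xi$ as well. Consequently the map
$$A\otimes 1:\hat P=W_s\otimes L\rightarrow(V/W_s)\otimes L$$
factors through $P/T_{C'_s}=g^*\oo(1)^{w-1}$. By $(*)$ it is zero, which proves the
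claim.

3) Let $y$ be general, and choose $x\in f^{-1}(y)$ with $(0,x)\in C'$. The tangent
direction of $\gamma$ at $y$ lies in the $w$-dimensional space
$$df_x(P_x)=df_x\big(d\phi_x^{-1}T_{\phi(x)}\p(W)\big),$$
which is locally independent of $\gamma$ by 2). The variety of these tangent
directions has pure dimension $w-1$. So it is a union of linear subspaces of
$\p(T_yY)$.

In this situation, a theorem of Araujo (\cite{Ar}, Theorem 3.1) provides a
$\p^w$-bundle $U\rightarrow T$ and a generically finite dominant morphism
$\rho:U\rightarrow Y$, such that the general members of $M$ come from lines in the
fibres. We may take $T$ smooth. The ramification divisor of $\rho$ has degree
$-(w+1)+(w+1)=0$ on these lines. So after shrinking $T$, we have an \'etale family.

By Lemma 1.1, $-K_{\Lambda'}=(w+1)L$. The theorem of Kobayashi and Ochiai
(\cite{KO}) then gives $(\Lambda',L)\cong(\p^w,\oo(1))$. By Proposition 2.1,
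$\Lambda\times_YX=\Lambda'$. By Bertini's theorem, the inverse image
$C'\subset\Lambda'$ of a general line of $\Lambda$ is irreducible, and $(*)$ reads
$d>L\cdot C'$. Lemma 1.2 now shows that
$$n+1\leq h^0(X,L)\leq h^0(\Lambda',L)=w+1.$$
So $w=n$. Then $X$ and $Y$ both have $\p^n$ as an \'etale covering, and
$X\cong Y\cong\p^n$, q.e.d.

\

For Galois coverings, no assumption on curves or on linear systems is needed, and
the inequality can be made sharp. Reflection groups are applied to Galois
self-coverings of $\p^n$ in \cite{LZ}. Here we let them act on the generators of
the graded ring of $X$.

\

{\bf Theorem 4.2} {\it If $f$ is a Galois covering, then
$$n+1-i_X\geq m\,(n+1-i_Y).$$
In particular $i_X\leq i_Y$, with equality only if $f$ is an isomorphism or
$X\cong Y\cong\p^n$.}

\

{\it Proof:} Let $A=\bigoplus_{k\geq 0}H^0(X,kL)$, and let $A_+$ be its irrelevant
ideal. Let $\hat X$ and $\hat Y$ be the affine cones over $(X,L)$ and $(Y,H)$, with
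their vertices removed. Each element of the Galois group has $m$ liftings to $L$
which induce the natural action on $mL=f^*H$. These liftings form a finite group
$G\supset\mu_m$ of graded automorphisms of $A$, with $\hat X/G=\hat Y$.

The manifold $\hat Y$ is simply connected, because $Y$ is, and $H$ generates
$H^2(Y,\Z)$. So $G$ is generated by elements fixing a divisor of $\hat X$
pointwise. Choose a graded $G$-stable complement $M=\bigoplus M_a$ to $A_+^2$ in
$A_+$. It generates $A$, so $G$ acts faithfully on $M\cong A_+/A_+^2$.

Suppose that $\sigma\neq 1$ fixes a prime divisor. This divisor is a cone. Since
$Pic(X)=\Z L$, its ideal is generated by a homogeneous element $s$. Then
$(\sigma-1)A\subset sA$, so $\sigma$ acts on $M$ as a complex reflection.
Conversely, let $\sigma$ be a reflection of $M$, with $(\sigma-1)M=\C s_\sigma$.
Then $s_\sigma$ is homogeneous, and the fixed locus of $\sigma$ is
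$\{s_\sigma=0\}$. This is a prime divisor, because $s_\sigma\notin A_+^2$. The
ramification divisor of $\hat X\rightarrow\hat Y$ is the cone over $R$, so
$$mi_Y-i_X=\sum_\sigma\deg s_\sigma,$$
where the sum is taken over all reflections in $G$.

A reflection acts non-trivially on only one $M_a$. Hence $G$ is a product of
reflection groups $G_a\subset GL(M_a)$. Since $\mu_m\subset G$, the group $G_a$
contains a scalar of order $m/\gcd(a,m)$. The degrees $d_j$ of its basic invariants
are divisible by this number, and $G_a$ has $\sum(d_j-1)$ reflections (\cite{ST}).
Let $a_1,\dots,a_N$ be the degrees of a homogeneous basis of $M$. We obtain
$$mi_Y-i_X\geq\sum_{k=1}^Na_k\Big(\frac{m}{\gcd(a_k,m)}-1\Big)
\geq\sum_{k=1}^N\big(m-\gcd(a_k,m)\big).$$

Write $m=q_1\cdots q_h$, where the $q_j$ are powers of distinct primes $p_j$. Put
$$\lambda_j=\frac{m}{q_1\cdots q_{j-1}}\Big(1-\frac1{q_j}\Big),
\qquad\mbox{so that}\qquad\sum_j\lambda_j=m-1.$$
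If $J$ is the set of those $j$ for which $p_j$ does not divide $a_k$, a telescoping
sum gives
$$m-\gcd(a_k,m)\geq m-\frac{m}{\prod_{j\in J}q_j}\geq\sum_{j\in J}\lambda_j.$$
The basis elements of degree prime to $p_j$ have no common zero on $X$, because all
large multiples of $L$ are globally generated. So there are at least $n+1$ of them.
Summing over $k$, we find $mi_Y-i_X\geq(n+1)(m-1)$, which is the required
inequality.

As $i_Y\leq n+1$, it follows that $i_X\leq i_Y$. In the case of equality, either
$m=1$ and $R=0$, or both indices equal $n+1$ and \cite{KO} applies.

\

The bound is attained for all $m$ and $e\geq 2$ with $m(e-1)\leq n$. Take the
hypersurface
$$X=\{x_0^{me}+\dots+x_n^{me}+z^e=0\}\subset\p(1,\dots,1,m),$$
and map it by $(x_0^m:\dots:x_n^m:z)$ onto the Fermat hypersurface $Y$ of degree
$e$. Then $n+1-i_Y=e-1$ and $n+1-i_X=m(e-1)$.

For $m=e=2$, this is a covering of the quadric of degree $2^n$, with $i_X=i_Y-1$.
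So an analogue of part (b) for higher index would have to exclude quadrics, as well
as projective spaces. I do not know whether these are the only exceptions.

Peternell's question itself is not settled here in general. By the results above, a
counterexample would be a non-Galois covering of a manifold $Y$ whose free rational
curves all have anticanonical degree at least three. In addition, either $Y$ would
not be covered by lines, or $|L|$ would not be generically finite.

\end{document}
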